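\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\act}{\mathcal A}
\newcommand{\xb}{\boldsymbol{x}}
\newcommand{\eb}{\boldsymbol{e}}
\newcommand{\vb}{\boldsymbol{v}}
\newcommand{\lb}{\boldsymbol{\lambda}}
\newcommand{\mub}{\boldsymbol{\mu}}
\newcommand{\nub}{\boldsymbol{\nu}}
\newcommand{\pib}{\boldsymbol{\pi}}
\newcommand{\rhob}{\boldsymbol{\rho}}
\newcommand{\zetab}{\boldsymbol{\zeta}}
\newcommand{\pone}{{p_{\min}}}
\newcommand{\ptwo}{{p_{\max}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{A Sharp Aitken Theorem for Strategic Data Sources}
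\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Aitken's theorem, generalized least squares (GLS) is the best linear unbiased estimator for data of given precision. When the data sources choose their precision, weighing a private cost against the accuracy of the common estimate, a worse estimator can lead to a better equilibrium. Gast, Ioannidis, Loiseau and Roussillon bounded this gain. They expected their bound to be loose, and conjectured that some gain is possible for every design with more agents than dimensions.

In this paper, we determine the optimal bound for all values of the parameters. Let the disclosure costs have growth exponents between $\pone$ and $\ptwo$, and let the estimation cost be $q$-homogeneous in the covariance. If no agent is at her maximal precision under GLS, the optimal bound is $T^q$, where $\pone T^q(T-1+1/\ptwo)=1$. For arbitrary convex costs, this replaces the earlier factor $1+q$ by the golden ratio when $q=1$, and by $(1+o(1))q/\ln q$ for large $q$. The bound holds for all estimators whose weights depend only on relative precisions. We also find the optimal bounds when agents may be at their maximal precision, where the earlier bound can fail, and for monomial costs. For the trace criterion and the estimators of the earlier work, the largest gain is $1.1237\ldots$ in every dimension. Finally, we prove the conjecture for designs with nonzero feature vectors.
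\end{abstract}

\section{Introduction}

The quality of a data set is often decided by the people who supply it. Accurate answers take effort or reveal private information, so a source who is not paid provides precision only as far as she cares about the result of the analysis. The estimator then plays two roles: it aggregates the data, and it sets the incentives under which the data are produced. Classical optimality theorems account only for the first role.

Ioannidis and Loiseau~\cite{IL} and Gast, Ioannidis, Loiseau and Roussillon~\cite{GILR} formalized this situation for linear regression. Each agent chooses the precision of her report. She pays a disclosure cost, whose growth exponent lies between $\pone$ and $\ptwo$, and a common estimation cost, which is a $q$-homogeneous function of the covariance of the estimator. Call the \emph{gain} of an estimator the factor by which it reduces the equilibrium estimation cost relative to GLS. Theorem~5 of~\cite{GILR} concerns estimators that differ from GLS by a constant matrix, which we call \emph{offset estimators}. It states that their gain can exceed $1$, but is at most
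\begin{equation}\label{eq:old}
\frac{\ptwo(q+\pone)}{\pone(q+\ptwo)}.
\end{equation}
The gains found numerically in~\cite{GILR} are a few percent, even when \eqref{eq:old} is close to $2$. That paper leaves open the right constant, the case of estimators with a more general dependence on the precisions, and the set of designs for which GLS can be beaten.

Our results are as follows.
\begin{itemize}
\item[$(i)$] We find the optimal constant for all $\pone$, $\ptwo$ and $q$ (Theorem~\ref{thm:main}). The upper bound holds for every scale-invariant linear unbiased estimator. This class contains the offset estimators and also ordinary least squares (OLS). The matching lower bound needs only offset estimators in dimension two.
\begin{itemize}
\item[a.] If no agent is at her maximal precision under GLS, the optimal constant is strictly smaller than \eqref{eq:old} whenever $\pone<\ptwo$. For arbitrary convex costs it grows as $q/\ln q$ instead of $q$.
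\item[b.] If agents may be at their maximal precision, \eqref{eq:old} can fail, even for linear costs. We give the optimal constant in this case too.
\item[c.] In both cases, we also give the optimal constant for monomial costs.
\end{itemize}
\item[$(ii)$] For offset estimators, we find the optimal constant of case~a in the remaining dimension $d=1$. We also show that under the trace criterion their largest gain over all convex costs is $(3\cdot2^{-2/3}-1)^{-1}\approx1.1237$, in every dimension (Theorem~\ref{thm:trace}).
\item[$(iii)$] We prove that GLS can be beaten, for suitable costs, on every $d$-dimensional design with at least $d+1$ nonzero feature vectors (Theorem~\ref{thm:design}). This is the conjecture of \cite[Section~6.3.2]{GILR}, with the necessary proviso that zero vectors are not counted.
\end{itemize}

Section~\ref{sec:related} discusses earlier work. Sections~\ref{sec:model} and~\ref{sec:nash} describe the game and its equilibria. Section~\ref{sec:aitken} states the results and gives examples, and Section~\ref{sec:conclusion} concludes. The proofs are in the appendices.

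\section{Related Work}\label{sec:related}

\paragraph{Regression as a Public Good.}
The game was introduced in~\cite{IL}. The claim made there that GLS is always optimal at equilibrium was corrected in~\cite{GILR}, which is the closest work to ours. We use two ideas from~\cite{GILR}. One is to compare an equilibrium with its scalar multiples. The other is to build examples by mixing nearly linear and steep costs and by giving opposite offsets to agents with equal features. Roussillon \emph{et al.}~\cite{RGLM} later studied random features and the rate of convergence of GLS in large populations. We know of no earlier improvement of \eqref{eq:old}.

\paragraph{Incentives for Data Contribution.}
Holmstr\"om~\cite{Hol} showed that a commitment to destroy output can restore incentives in a team. In the estimation of a mean, Chessa \emph{et al.}~\cite{CGL} improve the equilibrium by imposing a minimum precision. Other mechanisms give each agent an outcome that depends on her own contribution~\cite{KGJ,CZK}, or use payments~\cite{CDP}. Here all agents share one estimate, and the analyst chooses only its weights. Strategyproof regression~\cite{CPPS,HPMTC} also has approximation guarantees, but for agents who misreport their labels to influence their own predictions.

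\paragraph{Tight Efficiency Bounds.}
Our proof follows a pattern known from selfish routing and resource allocation~\cite{Rou,CSS,JT}. Equilibrium conditions reduce the problem to a scalar inequality, and the equality cases of that inequality suggest a small extremal instance. Those works compare an equilibrium with an optimum, whereas we compare the equilibria of two games.

\section{Model Description}\label{sec:model}

We use the model of~\cite{GILR}, with a larger class of estimators.

\paragraph{Notational conventions.}
The set of positive definite $d\times d$ matrices is $S^d_{++}$, and $\preceq$ is the positive semidefinite order. A function $F$ on $S^d_{++}$ is \emph{increasing} if $F(V)<F(V')$ whenever $V\preceq V'$ and $V\ne V'$. The one-sided derivatives of a convex function $c$ are $c'_-$ and $c'_+$. We set $1/\infty=0$ and $0^0=1$, and we read $\lambda c'_-(\lambda)$ as $0$ at $\lambda=0$.

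\subsection{Linear Unbiased Estimators}

Agent $i\in\{1,\dots,n\}$ has a public feature vector $\xb_i\in\R^d$. The matrix $X$ with rows $\xb_i^\top$ has rank $d$. The agent chooses a precision $\lambda_i$ in $\act_i=\{\lambda\in\R_+:\lambda\le\bar\lambda_i\}$, where $\bar\lambda_i\in(0,\infty]$ is her \emph{cap}. She then reports a variable $\tilde y_i$ with mean $\boldsymbol\beta^\top\xb_i$ and variance $1/\lambda_i$. Reports are independent, and the analyst observes the profile $\lb$. In~\cite{GILR} all caps equal $1/\sigma^2$. Our bounds remain tight under that restriction (see the end of Appendix~\ref{app:main}).

Let $\Lambda=\diag(\lb)$ and $A(\lb)=X^\top\Lambda X$. A \emph{linear unbiased estimator} assigns to each $\lb\in\R_+^n$ with $A(\lb)$ invertible a matrix $L(\lb)$ with $L(\lb)X=I$, and outputs $L(\lb)\tilde{\boldsymbol y}$. Its covariance is $V_L(\lb)=L(\lb)\Lambda^{-1}L(\lb)^\top$. An agent with $\lambda_i=0$ contributes nothing to this product if her column of $L(\lb)$ is zero, and makes the covariance infinite otherwise. GLS is the estimator $A(\lb)^{-1}X^\top\Lambda$. Any other one can be written as $A(\lb)^{-1}X^\top\Lambda+D^\top$ with $D=D(\lb)$ and $D^\top X=0$. Expanding the product gives
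\begin{equation}\label{eq:cov}
V_L(\lb)=A(\lb)^{-1}+D^\top\Lambda^{-1}D\ \succeq\ A(\lb)^{-1},
\end{equation}
which is Aitken's theorem~\cite{Ait}.

We call $L$ an \emph{offset estimator} if $D$ does not depend on $\lb$. We call it \emph{scale-invariant} if $L(\alpha\lb)=L(\lb)$ for all $\alpha>0$. Offset estimators are scale-invariant. So are OLS and least squares weighted by any positive power of the precisions.

\subsection{The Game}

Given the estimator $L$, agent $i$ minimizes $c_i(\lambda_i)+f_L(\lb)$. Here $c_i$ is her \emph{disclosure cost}, and $f_L(\lb)=F(V_L(\lb))$ is the \emph{estimation cost} associated with a \emph{scalarization} $F$. We set $f_L(\lb)=\infty$ if $A(\lb)$ is singular or the covariance is infinite. We write $f$ for the estimation cost of GLS.

\begin{assumption}\label{as:c}
Each $c_i:\R_+\to\R_+$ is continuous, convex and non-decreasing.
\end{assumption}
\begin{assumption}\label{as:F}
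The function $F:S^d_{++}\to\R_+$ is convex, non-decreasing for $\preceq$, and not identically zero.
\end{assumption}
\begin{assumption}\label{as:p}
For some $1\le\pone\le\ptwo\le\infty$ with $\pone$ finite, we have $\alpha^{\pone}c_i(\lambda)\le c_i(\alpha\lambda)\le\alpha^{\ptwo}c_i(\lambda)$ for all $i$, $\lambda\ge0$ and $\alpha\ge1$. The second inequality is omitted if $\ptwo=\infty$.
\end{assumption}
\begin{assumption}\label{as:q}
For some $q\ge1$, we have $F(\alpha V)=\alpha^qF(V)$ for all $V$ and all $\alpha>0$.
\end{assumption}

All four assumptions are in force unless we say otherwise. They imply that $f_L\ge f>0$, and that $f_L(\alpha\lb)=\alpha^{-q}f_L(\lb)$ if $L$ is scale-invariant. Letting $\alpha\to1$ in Assumption~\ref{as:p} gives, for $c=c_i$,
\begin{equation}\label{eq:elastic}
\lambda c'_-(\lambda)\ge\pone\,c(\lambda)\qquad\text{and}\qquad c(\lambda)\ge\lambda c'_+(\lambda)/\ptwo .
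\end{equation}
The costs are \emph{monomial} if $c_i(\lambda)=r_i\lambda^{p_i}$ with $r_i>0$ and $p_i\in[\pone,\ptwo]$. In that case we take $\ptwo<\infty$.

\section{Nash Equilibria}\label{sec:nash}

Let $C(\lb)=\sum_ic_i(\lambda_i)$. As observed in~\cite{IL,GILR}, the game has the potential $C+f_L$. By an \emph{equilibrium} we mean a minimizer of the potential over $\prod_i\act_i$ with finite value. These are Nash equilibria, and they are the ones analyzed in~\cite{GILR}.

The next lemma collects the facts that we need. Throughout, $\partial c_i$ is the subdifferential of the restriction of $c_i$ to $\act_i$. Thus $\pi\in\partial c_i(\lambda)$ means that $c_i(\nu)\ge c_i(\lambda)+\pi(\nu-\lambda)$ for all $\nu\in\act_i$.

\begin{lemma}\label{lem:eq}
Let the costs satisfy Assumption~\ref{as:c}. Let $g$ be a positive convex function on an open convex cone $U\subseteq\R^n$, non-increasing in each coordinate and homogeneous of degree $-q$. A profile $\lb^*$ minimizes $C+g$ over $U\cap\prod_i\act_i$ if and only if there is a vector $\pib$ with $-\pib\in\partial g(\lb^*)$ and $\pi_i\in\partial c_i(\lambda_i^*)$ for all $i$. In that case $\pib\ge0$,
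\begin{equation}\label{eq:euler}
\ip{\pib}{\lb^*}=q\,g(\lb^*),\qquad\text{and}\qquad
\ip{\pib}{\mub}\ge q\,g(\lb^*)\Big(\frac{g(\lb^*)}{g(\mub)}\Big)^{1/q}\quad\text{for all }\mub\in U.
\end{equation}
Moreover, $g$ tends to $g(\lb^*)$ along every minimizing sequence of $C+g$.
\end{lemma}

The proof is in Appendix~\ref{app:eq}. Since matrix inversion is matrix convex, \eqref{eq:cov} shows that the lemma applies to $g=f_L$ for every offset estimator, including GLS. The cone $U$ is the set where $A(\lb)\in S^d_{++}$ and $\lambda_i>0$ for each nonzero row $i$ of $D$. All equilibria of such an estimator therefore have the same estimation cost. If $F$ is differentiable, the condition of the lemma can be checked agent by agent, so the equilibria are exactly the Nash equilibria with finite cost.

Given an equilibrium $\lb^*$ under GLS and an equilibrium $\mub$ under $L$, the \emph{gain} of $L$ is
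\[
G=f(\lb^*)/f_L(\mub).
\]
We call the game \emph{slack} if GLS has an equilibrium with $\lambda_i^*<\bar\lambda_i$ for all $i$. This places no condition on $\mub$.

\section{A Sharp Aitken-Type Theorem}\label{sec:aitken}

\subsection{The Optimal Bound}

Let $\kappa(p)=p^p/(p-1)^{p-1}$. To each of four classes of games we attach two numbers $z$ and $a$.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{llcc}
\hline
&Class of games&$z$&$a$\\ \hline
I&slack&$1-1/\ptwo$&$\pone$\\
II&slack, monomial costs&$\big(\kappa(\pone)/\kappa(\ptwo)\big)^{1/(\ptwo-\pone)}$&$\kappa(\pone)\,z^{\pone-1}$\\
III&all&$1$&$\pone(1-1/\ptwo)^{1-\pone}$\\
IV&monomial costs&$1$&$\kappa(\pone)$\\ \hline
\end{tabular}
\end{center}
If $\pone=\ptwo$, class~II takes the values of class~I.

\begin{theorem}\label{thm:main}
Fix $\pone$, $\ptwo$, $q$ and one of the four classes. Let $T>z$ be the unique solution of
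\begin{equation}\label{eq:T}
a\,T^q\,(T-z)=1.
\end{equation}

\noindent(i) In every game of the class, every scale-invariant estimator has gain at most $T^q$.

\noindent(ii) For every $d\ge2$, the supremum of the gain over offset estimators and $d$-dimensional games of the class equals $T^q$. This remains true if $F$ is required to be smooth and increasing.

\noindent(iii) For every $d\ge1$ and every fixed increasing $F$, the supremum of the gain over scale-invariant estimators and games of the class with scalarization $F$ equals $T^q$.
\end{theorem}

Appendix~\ref{app:main} contains the proof. Part~(i) does not require $f_L$ to be convex or its equilibrium to be unique. It also holds when $\mub$ is any Nash equilibrium at which $f_L$ is finite and differentiable as a function of the positive coordinates.

The upper bound balances two facts. To obtain a gain $G$, the agents must supply $G^{1/q}$ times more precision, valued at the marginal costs of the GLS equilibrium. But their total incentive to supply precision is proportional to the estimation cost, which has fallen by the factor $G$. For the lower bound, we make one coordinate of $\boldsymbol\beta$ hard to estimate and add noise to a second, easy coordinate. Under a scalarization close to the largest eigenvalue, this noise determines the incentives, yet it costs almost nothing when the two variances are equal.

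\begin{corollary}\label{cor}
In class~I, $T^q$ is strictly smaller than \eqref{eq:old} whenever $\pone<\ptwo$. Without Assumption~\ref{as:p}, and whether or not the game is slack, the optimal bound on the gain is the positive solution $R$ of $R=(1+1/R)^q$. It equals $(1+\sqrt5)/2$ for $q=1$, and $R\sim q/\ln q$ as $q\to\infty$.
\end{corollary}

In classes~III and~IV we have $T>1$ even if $\pone=\ptwo$, while \eqref{eq:old} then equals $1$. Theorem~5(ii) and Corollary~1 of~\cite{GILR} should therefore be read as statements about slack games. Their proof multiplies the GLS equilibrium by a factor larger than one, which is not feasible when a cap is reached. Example~1 below is an explicit instance.

\subsection{The Trace Criterion and One-Dimensional Models}

The construction just described needs two dimensions and a nonlinear criterion. Without them, offset estimators have less room. For $\pone<\ptwo$, define
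\[
\eta=\frac{\pone-1}{1-\pone/\ptwo},\qquad h_\tau(t)=\tau+(t-1)\big(1+\eta(1-\tau)\big).
\]
Call $(\tau,S)$ \emph{admissible} if $\tau>0$, $\pone/\ptwo\le\tau\le1\le S$ and $\tau S^2\ge h_\tau(S)^{1-1/q}$. Let $R_1(\pone,\ptwo,q)$ be the supremum of $1/h_\tau(S)$ over admissible pairs.

\begin{theorem}\label{thm:trace}
Consider offset estimators, and let $\pone<\ptwo$.

\noindent(i) Over slack games with $d=1$, the supremum of the gain is $R_1(\pone,\ptwo,q)$.

\noindent(ii) Let $\pone=1$ and $F(V)=\trace(MV)^q$, where $M\succeq0$ is nonzero. In slack games of any dimension the gain is at most $R_1(1,\ptwo,q)$. For $M=I$ this bound is optimal in every dimension.

\noindent(iii) For such $F$, the bound $R_1(1,\infty,q)$ requires neither slackness nor Assumption~\ref{as:p}. It equals $1/u$, where $u$ is the unique root in $(1/2,1)$ of $4(1+u)^3=27u^{1-1/q}$. In particular, for $F=\trace$ the optimal bound is
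\[
\big(3\cdot2^{-2/3}-1\big)^{-1}=1.1237\ldots
\]
\end{theorem}

This result, proved in Appendix~\ref{app:trace}, shows that experiments with offset estimators and the trace criterion can only produce small gains.

\subsection{Designs for Which GLS Is Not Optimal}

The previous lower bounds use particular features. The next result applies to a given design.

\begin{theorem}\label{thm:design}
Let $F$ be increasing and satisfy Assumption~\ref{as:F}; it need not be homogeneous. Fix any caps and any $X$ of rank $d$ with at least $d+1$ nonzero rows. There are monomial costs and an offset estimator $L$ such that equilibria exist under both GLS and $L$, and the gain exceeds $1$ for every pair of equilibria.

If $X$ has only $d$ nonzero rows and $F=\trace$, no offset estimator has gain larger than $1$, whatever the costs.
\end{theorem}

The proof is given in Appendix~\ref{app:design}. It starts from an agent who is on the verge of contributing under GLS, and uses a small offset to draw her in.

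\subsection{Numerical Values and Examples}

The following table compares the bounds. Its first three rows use the exponents of the three numerical examples of~\cite{GILR}.
\begin{center}
\begin{tabular}{ccc|c|ccc}
$\pone$&$\ptwo$&$q$&Bound \eqref{eq:old}&Class I&Class II&Class III\\ \hline
1.01&20&1&1.8953&1.5776&1.4618&1.6134\\
1.01&1.1&1&1.0424&1.0415&1.0103&1.6030\\
1.5&20&1&1.5873&1.4196&1.1981&1.4486\\
1&$\infty$&1&2&1.6180&--&1.6180\\
1&$\infty$&2&3&2.1479&--&2.1479\\
1&$\infty$&10&11&5.4266&--&5.4266
\end{tabular}
\end{center}
We end with three examples on the role of the hypotheses. In all of them $d=1$, $n=2$ and $x_1=x_2=1$.

\paragraph{Example 1 (a binding cap).}
Let $F(V)=V$, $\bar\lambda_1=\bar\lambda_2=1$, $c_1(\lambda)=\lambda/4$ and $c_2(\lambda)=\lambda$. Under GLS, $(1,0)$ is an equilibrium with estimation cost $1$. The offset $D=\frac3{20}(1,-1)^\top$ gives
\[
f_L(\lb)=\frac1{\lambda_1+\lambda_2}+\frac9{400}\Big(\frac1{\lambda_1}+\frac1{\lambda_2}\Big).
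\]
At $(1,1/4)$ we have $-\nabla f_L=(53/80,1)$, so this profile is an equilibrium by Lemma~\ref{lem:eq}. Its estimation cost is $73/80$. The gain is $80/73$, although \eqref{eq:old} equals $1$. Under OLS, the equilibrium is $(1,1/2)$ and the gain is $4/3$. Hence Theorem~\ref{thm:trace}(iii) does not extend to OLS.

\paragraph{Example 2 (homogeneity is needed).}
In Example~1, replace $F$ by $\max\{\varepsilon V,\,V-(1-\varepsilon)73/80\}$ with $0<\varepsilon<1$. This function dominates its second branch and equals it for $V\ge73/80$. So $(1,0)$ and $(1,1/4)$ remain equilibria. The gain is now at least $7/(73\varepsilon)$, which is unbounded.

\paragraph{Example 3 (scale invariance is needed).}
Let $F(V)=V$ and $c_i(\lambda)=\lambda^2$, with no caps. In the spirit of~\cite{Hol,CGL}, use GLS if $\lambda_1+\lambda_2\ge K$, and otherwise choose $D(\lb)$ so that the variance exceeds $K^2/2+1/K$. This number is the potential at $(K/2,K/2)$. Every equilibrium thus has $\lambda_1+\lambda_2\ge K$, and the gain tends to infinity with $K$.

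\section{Concluding Remarks}\label{sec:conclusion}

We have determined how much an analyst can gain by departing from GLS with a scale-invariant linear unbiased estimator. The worst case depends only on the exponents $\pone$, $\ptwo$ and $q$ and on whether caps may bind. It is the same in all dimensions and for all increasing scalarizations of degree $q$.

Two questions remain. First, if one fixes the scalarization and also allows only offset estimators, we have computed the optimal constant only in the cases of Theorem~\ref{thm:trace}. For the squared Frobenius norm, or for the trace with $\pone>1$ and $d\ge2$, our upper bounds apply but we do not claim that they are tight. Second, Theorem~\ref{thm:main}(i) bounds the equilibria of a scale-invariant estimator when they exist. It does not say which of these estimators have an equilibrium, or a unique one.

\begin{thebibliography}{99}\small
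\bibitem{Ait} A.~C. Aitken. On least squares and linear combination of observations. \emph{Proc. Royal Soc. Edinburgh}, 55:42--48, 1935.
\bibitem{CDP} Y.~Cai, C.~Daskalakis, and C.~H. Papadimitriou. Optimum statistical estimation with strategic data sources. In \emph{COLT}, 2015. arXiv:1408.2539.
\bibitem{CPPS} Y.~Chen, C.~Podimata, A.~D. Procaccia, and N.~Shah. Strategyproof linear regression in high dimensions. In \emph{EC}, 2018. arXiv:1805.10693.
\bibitem{CZK} Y.~Chen, X.~Zhu, and K.~Kandasamy. Mechanism design for collaborative normal mean estimation. arXiv:2306.06351, 2023.
\bibitem{CGL} M.~Chessa, J.~Grossklags, and P.~Loiseau. A game-theoretic study on non-monetary incentives in data analytics projects with privacy implications. In \emph{CSF}, 2015. arXiv:1505.02414.
\bibitem{CSS} J.~R. Correa, A.~S. Schulz, and N.~E. Stier-Moses. Selfish routing in capacitated networks. \emph{Math. Oper. Res.}, 29(4):961--976, 2004.
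\bibitem{GILR} N.~Gast, S.~Ioannidis, P.~Loiseau, and B.~Roussillon. Linear regression from strategic data sources. \emph{ACM Trans. Econ. Comput.}, 8(2), 2020. Numbering follows arXiv:1309.7824.
\bibitem{Hol} B.~Holmstr\"om. Moral hazard in teams. \emph{Bell J. Econ.}, 13(2):324--340, 1982.
\bibitem{HPMTC} Y.~Huang, Y.~Pan, M.~Mitzenmacher, M.~Tambe, and Y.~Chen. Tight efficiency guarantees for strategyproof linear regression. arXiv:2609.33976, 2026.
\bibitem{IL} S.~Ioannidis and P.~Loiseau. Linear regression as a non-cooperative game. In \emph{WINE}, 2013.
\bibitem{JT} R.~Johari and J.~N. Tsitsiklis. Efficiency loss in a network resource allocation game. \emph{Math. Oper. Res.}, 29(3):407--435, 2004.
\bibitem{KGJ} S.~P. Karimireddy, W.~Guo, and M.~I. Jordan. Mechanisms that incentivize data sharing in federated learning. arXiv:2207.04557, 2022.
\bibitem{Roc} R.~T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.
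\bibitem{Rou} T.~Roughgarden. The price of anarchy is independent of the network topology. \emph{J. Comput. Syst. Sci.}, 67(2):341--364, 2003.
\bibitem{RGLM} B.~Roussillon, N.~Gast, P.~Loiseau, and P.~Mertikopoulos. Asymptotic degradation of linear regression estimates with strategic data sources. In \emph{ALT}, PMLR 167:931--967, 2022.
\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:eq}}\label{app:eq}

The subdifferential of a sum of two proper convex functions is the sum of their subdifferentials when the relative interiors of their domains meet \cite[Theorem~23.8]{Roc}. This applies here because $U$ is open and meets $\prod_i\act_i$, and it gives the optimality condition. Monotonicity of $g$ gives $\pib\ge0$. For $\mub\in U$ and $\alpha>0$, the subgradient inequality reads
\[
\alpha^{-q}g(\mub)\ge g(\lb^*)-\ip{\pib}{\alpha\mub-\lb^*}.
\]
Taking $\mub=\lb^*$ and letting $\alpha\to1$ from both sides gives the equality in \eqref{eq:euler}. Taking $\alpha=1/\theta$, where $\theta=(g(\lb^*)/g(\mub))^{1/q}$, gives the inequality.

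If $\mub$ is also feasible, then $C(\mub)-C(\lb^*)\ge\ip{\pib}{\mub-\lb^*}$, so
\[
(C+g)(\mub)-(C+g)(\lb^*)\ge g(\lb^*)\big(q(\theta-1)+\theta^{-q}-1\big).
\]
The last factor is strictly convex in $\theta$, with minimum $0$ at $\theta=1$. Hence $\theta\to1$ along every minimizing sequence.\qed

\paragraph{Increasing scalarizations.}
We record a fact used in the constructions below. Let $F$ be convex and increasing, and let $H\in\partial F(I)$. For small $\vb\neq0$ we have $F(I)>F(I-\vb\vb^\top)\ge F(I)-\vb^\top H\vb$. So $H$ is positive definite, and $F(V)\to\infty$ as $\|V\|\to\infty$. For an offset estimator, $f_L:\R_+^n\to[0,\infty]$ is therefore continuous. In particular, an equilibrium exists if every $c_i$ tends to infinity.

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor}}\label{app:main}

Write $z_0=1-1/\ptwo$. For $p\ge1$, $z>0$ and $t\ge0$, we have
\begin{equation}\label{eq:tangent}
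t^p\ge\kappa(p)z^{p-1}(t-z).
\end{equation}
This is trivial for $p=1$. For $p>1$ the right-hand side is the tangent to $t^p$ at $t=zp/(p-1)$, and equality holds only there. In class~II with $\pone<\ptwo$, the definition of $z$ gives
\begin{equation}\label{eq:common}
a=\kappa(\pone)z^{\pone-1}=\kappa(\ptwo)z^{\ptwo-1}
\qquad\text{and}\qquad 1-1/\pone<z<1-1/\ptwo .
\end{equation}
For the inequalities, note that $(\ln\kappa)'(p)=-\ln(1-1/p)$, so $\ln z$ is the average of $\ln(1-1/p)$ over $[\pone,\ptwo]$.

\subsection{Upper Bound}

Let $\lb^*$ be an equilibrium under GLS, chosen below the caps in classes~I and~II. Let $\pib$ be given by Lemma~\ref{lem:eq}.

\begin{lemma}\label{lem:agent}
For every $i$ and every $\mu\in\act_i$, we have $\mu\,(c_i)'_-(\mu)\ge a\,\pi_i(\mu-z\lambda_i^*)$.
\end{lemma}

\begin{proof}
We drop the index $i$. If $\lambda^*=\bar\lambda$, the class is III or~IV, so $z=1$ and the right-hand side is not positive. Assume that $\lambda^*<\bar\lambda$. Then $\pi\le c'_+(\lambda^*)$, and \eqref{eq:elastic} gives $c(\lambda^*)\ge\pi\lambda^*/\ptwo$. Hence
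\begin{equation}\label{eq:support}
c(\nu)\ge c(\lambda^*)+\pi(\nu-\lambda^*)\ge\pi(\nu-z_0\lambda^*)\qquad\text{for all }\nu\in\act .
\end{equation}

\emph{Class I.} Combine \eqref{eq:support} with $\mu c'_-(\mu)\ge\pone c(\mu)$. This also covers class~II when $\pone=\ptwo$.

\emph{Class III.} If $\pone=1$, then $a=1$ and the same argument applies, since $z_0\le1$. Otherwise $0<z_0\le1$. Assumption~\ref{as:p} and \eqref{eq:support} at $\nu=z_0\mu$ then give
\[
\mu c'_-(\mu)\ge\pone c(\mu)\ge\pone z_0^{-\pone}c(z_0\mu)\ge\pone z_0^{1-\pone}\pi(\mu-\lambda^*).
\]

\emph{Classes II and IV.} Let $c(\lambda)=r\lambda^p$. If $\lambda^*=0$, then either $\pi=0$, or $p=\pone=a=1$ and $\pi\le r$. The claim holds in both cases. If $\lambda^*>0$, then $\pi=c'(\lambda^*)$, and the claim reads $t^p\ge a(t-z)$ for $t=\mu/\lambda^*$. In class~II this follows from $t^p\ge\min\{t^\pone,t^\ptwo\}$, \eqref{eq:tangent} and \eqref{eq:common}. In class~IV it is trivial for $t\le1$, and follows from $t^p\ge t^\pone$ and \eqref{eq:tangent} for $t>1$.
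\end{proof}

Let $\mub$ be an equilibrium under a scale-invariant estimator $L$. For $0<\alpha<1$ the profile $\alpha\mub$ is feasible, so $C(\mub)-C(\alpha\mub)\le(\alpha^{-q}-1)f_L(\mub)$. Divide by $1-\alpha$, let $\alpha\to1$, and apply Lemma~\ref{lem:agent}:
\begin{equation}\label{eq:key}
q f_L(\mub)\ \ge\ \sum_i\mu_i\,(c_i)'_-(\mu_i)\ \ge\ a\big(\ip{\pib}{\mub}-z\ip{\pib}{\lb^*}\big).
\end{equation}
The first inequality also holds at a Nash equilibrium where $f_L$ is finite and differentiable in the positive coordinates. Indeed, $(c_i)'_-(\mu_i)\le-\partial_if_L(\mub)$ whenever $\mu_i>0$, and Euler's identity applies.

Since $f(\mub)\le f_L(\mub)$, \eqref{eq:euler} gives $\ip{\pib}{\mub}\ge qf(\lb^*)G^{1/q}$ and $\ip{\pib}{\lb^*}=qf(\lb^*)$. Thus \eqref{eq:key} yields $aG(G^{1/q}-z)\le1$, that is, $G\le T^q$. This proves~(i).\qed

\subsection{Lower Bound}

A \emph{type} is a triple $(\gamma,t,m)$. Here $\gamma$ is a cost satisfying Assumptions~\ref{as:c} and~\ref{as:p}, with action set $\R_+$ or $[0,1]$, and $t,m>0$ satisfy $1\in\partial\gamma(1)$ and $m\in\partial\gamma(t)$. A type describes an agent whose precision is multiplied by $t$, and whose marginal cost is multiplied by $m$, when the analyst switches from GLS to $L$. The next lemma turns two types into a game. Its last part is used in Appendix~\ref{app:trace}.

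\begin{lemma}\label{lem:realize}
Take two types $(\gamma_j,t_j,m_j)$ and positive weights with $w_1+w_2=1$. Let
\[
S=w_1t_1+w_2t_2,\qquad u=w_1t_1m_1+w_2t_2m_2 .
\]
\begin{itemize}
\item[(a)] If $u\ge S^{-q}$ and $d\ge2$, there are games with smooth increasing scalarizations, and offset estimators, whose gains tend to $1/u$.
\item[(b)] If $u\ge S^{-q}$, then for every $d$ and every increasing $F$ there are a game and a scale-invariant estimator with gain $1/u$.
\item[(c)] If $m_1,m_2\ge u^{1-1/q}/S^2$, then for every $d$ there are a game with $F(V)=\trace(V)^q$ and an offset estimator with gain $1/u$.
\end{itemize}
The costs in these games are rescalings of $\gamma_1$, $\gamma_2$ and $\lambda^\pone$. The games have no caps if both types have action set $\R_+$.
\end{lemma}

\begin{proof}
A \emph{block} consists of four agents with the same feature vector, two of each type. For an agent $i$ of type $j$, set
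\[
\lambda_i^*=w_j/2,\qquad\mu_i=t_j\lambda_i^*,\qquad c_i(\lambda)=q\lambda_i^*\gamma_j(\lambda/\lambda_i^*),\qquad\delta_i=m_j\mu_i^2u^{1/q-1}.
\]
Her action set is that of $\gamma_j$ multiplied by $\lambda_i^*$. For a profile $\lb$ of the block, let $\Sigma(\lb)=\sum_i\lambda_i$ and $Q(\lb)=\sum_i\delta_i/\lambda_i$. Then
\begin{equation}\label{eq:block}
\begin{gathered}
\Sigma(\lb^*)=1,\qquad q\in\partial c_i(\lambda_i^*),\\
\Sigma(\mub)=S,\qquad Q(\mub)=u^{1/q},\qquad-\partial_i(Q^q)(\mub)=qm_j\in\partial c_i(\mu_i).
\end{gathered}
\end{equation}

\emph{(a)} By \eqref{eq:block} and Lemma~\ref{lem:eq}, $\lb^*$ minimizes $C+\Sigma^{-q}$ and $\mub$ minimizes $C+Q^q$. As $Q(\mub)\ge1/S$, the profile $\mub$ also minimizes $C+\max\{1/\Sigma,Q\}^q$. Let $g$ denote either $\Sigma^{-q}$ or $\max\{1/\Sigma,Q\}^q$. Its value at the corresponding minimizer is $1$ or $u$.

Fix an integer $K\ge1$, and let $\eb_1,\dots,\eb_d$ be the standard basis. Take one block with feature vector $\eb_1$. For $k=2,\dots,d$, add an uncapped agent with feature vector $K\eb_k$, precision $\nu_k$ and cost $\nu_k^\pone$. Let $F(V)=(\trace V^K)^{q/K}$. This power of a Schatten norm is convex, smooth, increasing and $q$-homogeneous. In the second column of $D$, give the block agents the entries $\pm\sqrt{\delta_i}$, with opposite signs within each type. Let all other entries be zero. Then $D^\top X=0$, and
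\[
V_L=\diag\Big(\frac1{\Sigma(\lb)},\ \frac1{K^2\nu_2}+Q(\lb),\ \frac1{K^2\nu_3},\dots,\frac1{K^2\nu_d}\Big).
\]
The covariance of GLS is the same matrix without the term $Q$.

Let $g_K(\lb,\nub)$ be the estimation cost of either estimator, and let $g$ be the corresponding function above. Then $g_K(\lb,\nub)\ge g(\lb)$. If $\lb$ is fixed and all $\nu_k=1/K$, then $g_K(\lb,\nub)\to g(\lb)$ as $K\to\infty$, and the costs of the added agents tend to zero. Equilibria $(\lb^K,\nub^K)$, which exist by Appendix~\ref{app:eq}, therefore satisfy
\[
\min(C+g)\le C(\lb^K)+g(\lb^K)\le C(\lb^K)+g_K(\lb^K,\nub^K)\le\min(C+g)+o(1),
\]
where $C$ is the total cost of the block. So $g_K(\lb^K,\nub^K)-g(\lb^K)\to0$, and $\lb^K$ is a minimizing sequence of $C+g$. By Lemma~\ref{lem:eq}, the equilibrium estimation cost tends to $1$ under GLS and to $u$ under $L$.

\emph{(b)} Multiplying $F$ and all costs by the same constant changes no gain, so assume $F(I)=1$. Take $H\in\partial F(I)$ and set $\omega_k=H_{kk}/q$. These numbers are positive by Appendix~\ref{app:eq}, and sum to $1$ by homogeneity. Take $d$ blocks. Block $k$ has feature vector $\eb_k$, profile $\lb_k$, and costs $\omega_kc_i$. We have
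\[
f\ \ge\ 1+\sum_kq\omega_k\big(1/\Sigma(\lb_k)-1\big)\ \ge\ 1-\sum_kq\omega_k\big(\Sigma(\lb_k)-1\big),
\]
with equality when every block plays $\lb^*$. By \eqref{eq:block} and Lemma~\ref{lem:eq}, this profile is an equilibrium under GLS, with estimation cost $1$.

On positive profiles, let $\bar Q=\sum_k\omega_kQ(\lb_k)$ and $W=\max\{\bar Q,\max_k1/\Sigma(\lb_k)\}$. Define $L$ by adding $\xi_k(\tilde y_{k1}-\tilde y_{k2})$ to the $k$th coordinate of the GLS estimate, where $k1$ and $k2$ are two agents of block $k$ and
\[
\xi_k=\left(\frac{W-1/\Sigma(\lb_k)}{1/\lambda_{k1}+1/\lambda_{k2}}\right)^{1/2}.
\]
On the other profiles use OLS, whose covariance is infinite there. This estimator is unbiased and scale-invariant. By \eqref{eq:cov}, $V_L=WI$ on positive profiles, so $f_L=W^q\ge\bar Q^q$. By \eqref{eq:block}, the profile where every block plays $\mub$ minimizes $C+\bar Q^q$, and $W=\bar Q=u^{1/q}$ there. It is thus an equilibrium with estimation cost $u$.

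\emph{(c)} Use the game of~(b) with $F(V)=(\trace(V)/d)^q$ and $\omega_k=1/d$. The analysis of GLS is unchanged. By hypothesis, $\delta_i'=\delta_i-\mu_i^2/S^2\ge0$. Let the $k$th column of $D$ have entries $\pm\sqrt{\delta'_i}$ on block $k$, with opposite signs within each type, and zeros elsewhere. Then
\[
f_L^{1/q}=\frac1d\sum_k\Big(\frac1{\Sigma(\lb_k)}+\sum_i\frac{\delta_i'}{\lambda_{ki}}\Big).
\]
When every block plays $\mub$, this function has the same value and gradient as $\bar Q$. By \eqref{eq:block} and Lemma~\ref{lem:eq}, that profile is an equilibrium with estimation cost $u$.
\end{proof}

We now prove (ii) and~(iii). We may assume $\ptwo<\infty$, since classes~I and~III grow with $\ptwo$ and their constants are continuous in $1/\ptwo$. In classes~I and~II we may also assume $\pone<\ptwo$, since otherwise $T=1$. For $\pone>1$, let $s=z_0/(1-1/\pone)\ge1$ and
\[
\gamma^\circ(\lambda)=
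\begin{cases}
\lambda^\ptwo/\ptwo,&0\le\lambda\le1,\\
\lambda-z_0,&1\le\lambda\le s,\\
(s/\pone)(\lambda/s)^\pone,&\lambda\ge s.
\end{cases}
\]
This function is convex and continuously differentiable. Its elasticity $\lambda(\gamma^\circ)'(\lambda)/\gamma^\circ(\lambda)$ lies in $[\pone,\ptwo]$, so it satisfies Assumption~\ref{as:p}. Choose the following types, where $0<\varepsilon<1$ and the action set is $\R_+$ unless indicated.
\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{l|ccc|ccc}
&$\gamma_1(\lambda)$&$t_1$&$m_1$&$\gamma_2(\lambda)$&$t_2$&$m_2$\\ \hline
I&$\max\{\lambda^\pone,\lambda^\ptwo\}/\ptwo$&$1$&$\frac\pone\ptwo$&$\gamma^\circ(\lambda)$&$s$&$1$\\
II&$\lambda^\ptwo/\ptwo$&$\frac{z\ptwo}{\ptwo-1}$&$t_1^{\ptwo-1}$&$\lambda^\pone/\pone$&$\frac{z\pone}{\pone-1}$&$t_2^{\pone-1}$\\
III&$\varepsilon\lambda^\pone/\pone$ on $[0,1]$&$1$&$\varepsilon$&$\gamma^\circ(\lambda)$&$\frac{\pone}{\pone-1}$&$z_0^{1-\pone}$\\
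IV&$\varepsilon\lambda^\pone/\pone$ on $[0,1]$&$1$&$\varepsilon$&$\lambda^\pone/\pone$&$\frac{\pone}{\pone-1}$&$t_2^{\pone-1}$
\end{tabular}
\end{center}
If $\pone=1$, replace the second type in every row by $\gamma_2(\lambda)=\lambda$, $t_2=1/\varepsilon$, $m_2=1$. All of these are types. In particular, $\partial\gamma_1(1)$ equals $[\pone/\ptwo,1]$ in row~I and $[\varepsilon,\infty)$ in rows~III and~IV.

Let $\Delta_j=t_jm_j-a(t_j-z)$. Substitution, together with the equality case of \eqref{eq:tangent}, gives
\[
\Delta_1=\begin{cases}0&\text{in rows I and II},\\ \varepsilon&\text{in rows III and IV},\end{cases}
\qquad\qquad
\Delta_2=\begin{cases}0&\text{if }\pone>1,\\ z&\text{if }\pone=1.\end{cases}
\]
We claim that $t_1\le1<T<t_2$ for small $\varepsilon$. We have $t_1\le1<t_2$ and $m_2\ge1$, using \eqref{eq:common} in row~II. Next, $a(1-z)<1$; in row~II this is the strict form of \eqref{eq:tangent} at $t=1$ and $p=\ptwo$. Hence $T>1$. If $\pone>1$, then $at_2^q(t_2-z)=t_2^{q+1}m_2>1$, so $T<t_2$. If $\pone=1$, then $t_2\to\infty$ as $\varepsilon\to0$. This proves the claim.

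We can therefore choose positive weights with $S=T$. By \eqref{eq:T},
\[
u=a(T-z)+w_1\Delta_1+w_2\Delta_2=T^{-q}+w_1\Delta_1+w_2\Delta_2\ \ge\ S^{-q}.
\]
As $\varepsilon\to0$ we have $u\to T^{-q}$, since $w_2\to0$ when $\pone=1$. Parts (a) and~(b) of Lemma~\ref{lem:realize} now give (ii) and~(iii).\qed

\paragraph{A common cap.}
Each of these games can be given a common cap $1/\sigma^2$. First replace the infinite caps by finite ones larger than the precisions in the two equilibria. Then multiply the report of agent $i$ by $\alpha_i=\sigma\bar\lambda_i^{1/2}$. This replaces $\xb_i$, $c_i(\lambda)$ and $\bar\lambda_i$ by $\alpha_i\xb_i$, $c_i(\alpha_i^2\lambda)$ and $1/\sigma^2$, and divides the $i$th column of $L$ by $\alpha_i$. The gain, the class of the game and the class of the estimator are unchanged.

\subsection{Proof of Corollary~\ref{cor}}

In class~I with $\pone<\ptwo$ we have $T>1$, and so
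\[
\frac q\pone T^{-q}=q(T-1)+\frac q\ptwo>1-T^{-q}+\frac q\ptwo .
\]
Thus $T^q<(1+q/\pone)/(1+q/\ptwo)$, which is \eqref{eq:old}.

Subtracting $c_i(0)$ does not affect the equilibria, and makes any convex cost satisfy Assumption~\ref{as:p} with $\pone=1$ and $\ptwo=\infty$. Classes~I and~III then both have $a=z=1$. So $R=T^q$ satisfies $T=1+1/R$, that is, $R=(1+1/R)^q$. As $q\to\infty$ this forces $R\to\infty$ and $R\ln R\sim q$, whence $R\sim q/\ln q$.\qed

\section{Proof of Theorem~\ref{thm:trace}}\label{app:trace}

For $d=1$, every scalarization has the form $\trace(MV)^q$, so we use this form throughout. Note that $h_\tau(t)$ is affine in $\tau$, with
\begin{equation}\label{eq:ends}
h_1(t)=t\qquad\text{and}\qquad h_{\pone/\ptwo}(t)=\pone(t-z_0).
\end{equation}

\noindent\textbf{Upper Bound.}
Let $\lb^*$ and $\mub$ be the two equilibria, with $\lb^*$ below the caps if the game is slack. Normalize $f(\lb^*)=1$, and suppose that $u=f_L(\mub)<1$. Let $\pib=-\nabla f(\lb^*)$ and $\rhob=-\nabla f_L(\mub)$. By Lemma~\ref{lem:eq}, $\pi_i\in\partial c_i(\lambda_i^*)$, $\rho_i\in\partial c_i(\mu_i)$, $\ip{\pib}{\lb^*}=q$ and $\ip{\rhob}{\mub}=qu$. Define
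\[
S=\ip{\pib}{\mub}/q,\qquad\tau=\max\{u^{1-1/q}/S^2,\ \pone/\ptwo\}.
\]
By \eqref{eq:euler}, $S>1$, so $0<\tau<1$. It suffices to prove that
\begin{equation}\label{eq:goal}
u\ge h_\tau(S),
\end{equation}
because $(\tau,S)$ is then admissible and $1/u\le R_1$. If $\tau=\pone/\ptwo$, then \eqref{eq:goal} is \eqref{eq:key} for class~I. So assume $\tau=u^{1-1/q}/S^2$. Write $A_*=A(\lb^*)$ and $A_\mu=A(\mub)$. The offset term in \eqref{eq:cov} is non-increasing in each precision, so
\begin{equation}\label{eq:grad}
\pi_i=q\,\xb_i^\top A_*^{-1}MA_*^{-1}\xb_i,\qquad
\rho_i\ge q\,u^{1-1/q}\,\xb_i^\top A_\mu^{-1}MA_\mu^{-1}\xb_i .
\end{equation}

\emph{The case $d=1$.} Here $M=A_*$ and $S=A_\mu/A_*$, so \eqref{eq:grad} gives $\rho_i\ge\tau\pi_i$. We claim that
\begin{equation}\label{eq:oned}
\rho_i\mu_i\ge\pi_i\Big(\tau\lambda_i^*+\big(1+\eta(1-\tau)\big)(\mu_i-\lambda_i^*)\Big).
\end{equation}
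If $\mu_i\le\lambda_i^*$, the right-hand side is at most $\tau\pi_i\mu_i$, and the claim follows. If $\mu_i>\lambda_i^*$, then $\rho_i\mu_i\ge\pi_i\mu_i$ because $\partial c_i$ is monotone. Also $\rho_i\mu_i\ge\pone\pi_i(\mu_i-z_0\lambda_i^*)$ by Lemma~\ref{lem:agent}. By \eqref{eq:ends}, \eqref{eq:oned} is a convex combination of these two inequalities. Summing \eqref{eq:oned} over $i$ gives \eqref{eq:goal}.

\emph{The case $\pone=1$.} Let $\tilde M=A_*^{-1/2}MA_*^{-1/2}$ and $Y=A_*^{-1/2}A_\mu A_*^{-1/2}$. Then $\trace\tilde M=1$, and \eqref{eq:grad} gives
\[
S=\trace(\tilde MY),\qquad\ip{\rhob}{\lb^*}\ge q\,u^{1-1/q}\trace(\tilde MY^{-2}).
\]
In an orthonormal eigenbasis of $Y$, the diagonal of $\tilde M$ is a probability vector. Jensen's inequality thus gives $\trace(\tilde MY^{-2})\ge S^{-2}$, so $\ip{\rhob}{\lb^*}\ge q\tau$. Monotonicity of the $\partial c_i$ gives $\ip{\rhob-\pib}{\mub-\lb^*}\ge0$. Expanding, we get
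\[
qu\ge\ip{\rhob}{\lb^*}+qS-q\ge q(\tau+S-1).
\]
This is \eqref{eq:goal}, as $\eta=0$. If $\ptwo=\infty$, the case $\tau=\pone/\ptwo$ does not occur, so neither slackness nor Assumption~\ref{as:p} has been used.

\medskip
\noindent\textbf{Lower Bound.}
GLS itself has gain $1$, so consider an admissible pair with $h_\tau(S)<1$. Then $\tau<1$, and admissibility forces $S>1$. The ratio $h_\tau(S)/\tau$ is decreasing in $\tau$, so $h_\tau(S)^{1-1/q}/\tau$ is strictly decreasing. After an arbitrarily small increase of $\tau$, we therefore have $\tau>\pone/\ptwo$ and $\tau S^2>h_\tau(S)^{1-1/q}$. These strict inequalities survive a small increase of $\pone$ and of $1/\ptwo$. Such a change only restricts the class of games, and moves $h_\tau(S)$ arbitrarily little. So we may assume $1<\pone<\ptwo<\infty$.

Take the two types of row~I, but with $m_1=\tau$, which belongs to $\partial\gamma_1(1)$. Since $s-1=1/\eta$, we have $h_\tau(1)=\tau=t_1m_1$ and $h_\tau(s)=s=t_2m_2$. As $h_\tau$ is increasing and $h_\tau(S)<1$, we get $1<S<s$. Choose weights with $w_1+w_2s=S$. Then $u=h_\tau(S)$, and Lemma~\ref{lem:realize}(c) gives the gain $1/h_\tau(S)$ in every dimension. This completes (i) and~(ii).

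\medskip
\noindent\textbf{The Value of $R_1(1,\infty,q)$.}
Here $h_\tau(S)=\tau+S-1$. Fix $u\in(0,1)$, and maximize $\tau S^2$ subject to $\tau+S=1+u$, $\tau>0$ and $S\ge1$. If $u\le1/2$, the maximum is $u<u^{1-1/q}$, so no admissible pair has value $u$. If $u>1/2$, the maximum is $4(1+u)^3/27$. So an admissible pair has value $u$ exactly when $4(1+u)^3/u^{1-1/q}\ge27$. The left-hand side is increasing on $[1/2,1]$, is below $27$ at $1/2$, and equals $32$ at $1$. This proves~(iii).\qed

\section{Proof of Theorem~\ref{thm:design}}\label{app:design}

Suppose that $X$ has at least $d+1$ nonzero rows. They are linearly dependent, so after renumbering there is a vector $\zetab$ with $\zetab^\top X=0$, $\zeta_1=1$ and $\xb_1\ne0$. In particular $\xb_2,\dots,\xb_n$ span $\R^d$. We first freeze the precisions of agents $2,\dots,n$, and then imitate this with steep costs.

\paragraph{Step 1.}
Fix $0<\ell<\min_i\bar\lambda_i$, and set
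\[
A_0=\ell\sum_{i\ge2}\xb_i\xb_i^\top,\qquad\vb=A_0^{-1}\xb_1,\qquad b=\xb_1^\top\vb>0,\qquad D=\sqrt\delta\,\zetab\vb^\top .
\]
Then $D^\top X=0$, and $\delta=0$ corresponds to GLS. By \eqref{eq:cov} and the Sherman--Morrison formula, the covariance at the profile $(\lambda,\ell,\dots,\ell)$ is $A_0^{-1}+E_\delta(\lambda)\vb\vb^\top$, where
\[
E_\delta(\lambda)=-\frac\lambda{1+b\lambda}+\frac\delta\lambda+\frac\delta\ell\sum_{i\ge2}\zeta_i^2 .
\]
The function $\varphi(e)=F(A_0^{-1}+e\vb\vb^\top)$ is convex and strictly increasing on $(-1/b,\infty)$. Hence $r=\varphi'_-(0)$ is positive. Let $c_1(\lambda)=r\lambda$, and consider the convex function $\Psi_\delta(\lambda)=r\lambda+\varphi(E_\delta(\lambda))$ on $\act_1$.

For $\lambda>0$ we have $\Psi_0(\lambda)\ge\varphi(0)+r\lambda-r\lambda/(1+b\lambda)>\varphi(0)$. So $\Psi_0$ is minimized only at $0$, where the estimation cost is $\varphi(0)$.

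As $\delta\to0$, we have $E_\delta(\alpha\sqrt\delta)/\sqrt\delta\to1/\alpha-\alpha$ for each $\alpha>0$. The strictly decreasing function $E_\delta$ therefore has a zero $\lambda_0\sim\sqrt\delta$, and
\[
E_\delta'(\lambda_0)=-(1+b\lambda_0)^{-2}-\delta/\lambda_0^2\to-2 .
\]
Fix $\delta>0$ such that $\lambda_0<\bar\lambda_1$ and $E'_\delta(\lambda_0)<-1$, and let $L$ be the corresponding estimator. The right derivative of $\Psi_\delta$ at $\lambda_0$ is $r(1+E_\delta'(\lambda_0))<0$. Every minimizer of $\Psi_\delta$ thus exceeds $\lambda_0$, and has estimation cost strictly below $\varphi(0)$.

\paragraph{Step 2.}
Let $c_i(\lambda)=(\lambda/\ell)^P$ for $i\ge2$, with $P\ge1$. Let $(g,\Psi)$ be either $(f,\Psi_0)$ or $(f_L,\Psi_\delta)$. By Appendix~\ref{app:eq}, $g$ is continuous and equilibria exist. Evaluate the potential at $(\lambda,\ell',\dots,\ell')$ with $\ell'<\ell$, let $P\to\infty$, and then let $\ell'\to\ell$. This shows that
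\[
\limsup_{P\to\infty}\ \min(C+g)\le\min\Psi .
\]
Any sequence of equilibria with $P\to\infty$ is therefore bounded, and each of its limit points $\lb$ has $\lambda_i\le\ell$ for $i\ge2$. By monotonicity and continuity of $g$,
\[
\Psi(\lambda_1)\le r\lambda_1+g(\lb)\le\min\Psi .
\]
So $\lambda_1$ minimizes $\Psi$, and $g(\lb)=g(\lambda_1,\ell,\dots,\ell)$. By Step~1, this value equals $\varphi(0)$ under GLS and is smaller than $\varphi(0)$ under $L$. If there were pairs of equilibria with $f_L(\mub)\ge f(\lb^*)$ for arbitrarily large $P$, a convergent subsequence would contradict this. Hence every sufficiently large $P$ proves the first claim.

\paragraph{The case of $d$ nonzero rows.}
These rows are linearly independent, so $D^\top X=0$ forces the corresponding rows of $D$ to vanish. For $F=\trace$, the cost $f_L$ is then the sum of $f$, which depends only on these $d$ agents, and a non-negative function of the other precisions. The potential splits accordingly, and the $d$ agents minimize the same function under $L$ as under GLS. By Lemma~\ref{lem:eq}, $f_L(\mub)\ge f(\mub)=f(\lb^*)$.\qed

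\end{document}
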